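# Centralizers and the cohomology of symplectomorphism groups of rational surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G$ be the group of homologically trivial symplectomorphisms of a rational $4$-manifold other than $\mathbb CP^2$, with any number of blow-ups and any symplectic form. We prove that, in all sufficiently high degrees, the homology of $B\mathcal G$ is assembled from the centralizers of the tori and elementary abelian subgroups of $\mathcal G$. Conversely, the mod $p$ cohomology of $B\mathcal G$ determines the conjugacy classes of elementary abelian actions and the cohomology of their centralizers. In particular, Quillen's stratification theorem holds for $\mathcal G$, and a Hamiltonian circle action exists if and only if $B\mathcal G$ has rational homology in infinitely many degrees. The proof obtains the space of tame almost complex structures, by equivariant cutting and pasting, from finitely many strata that have finite dimensional models.

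# Chapter 1. Introduction

*Background.* Symplectomorphism groups of closed $4$-manifolds are infinite dimensional, but in the known examples much of their topology comes from compact subgroups. Chakravarthy and Pinsonnault [CP1] organize the comparison with Lie groups around three problems for a compact group $G$:

**Q1.** Describe the conjugacy classes of $G$-actions in $\mathrm{Symp}(M,\omega)$.

**Q2.** Determine their centralizers and normalizers.

**Q3.** Understand, up to homotopy, how these subgroups sit in $\mathrm{Symp}(M,\omega)$.

They compute the centralizers of all circle actions, and of most cyclic actions, on the two $S^2$-bundles over $S^2$ [CP1, CP2]. For these manifolds the whole group is an iterated homotopy amalgam of compact groups [Gr, AM, AG, AGK]. Its homotopy type has also been studied for further blow-ups with special symplectic forms [Ev, AKP]. For general rational surfaces much less is known. Even the results of [LLW] on $\pi_0$ assume $c_1\cdot[\omega]>0$, and the difficulty in removing this assumption is related to Nagata's conjecture.

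For a compact Lie group, the three problems are tied together by theorems of Quillen [Q], Lannes [La] and Jackowski–McClure [JM]. There are analogues for discrete groups of finite virtual cohomological dimension [He] and for Kac–Moody groups [BK]. They depend on finiteness properties which an infinite dimensional group need not have. In the smooth category, for instance, there are homotopy coherent actions on $4$-manifolds that do not come from actions [KPT].

*Main results.* We prove the analogues of these theorems for rational surfaces. Throughout, $M$ is $S^2\times S^2$ or $\mathbb CP^2\#n\overline{\mathbb CP}{}^2$ with $n\ge1$ arbitrary, $\omega$ is any symplectic form, and
$$\mathcal G=\mathrm{Symp}_h(M,\omega)$$
is the group of symplectomorphisms acting trivially on homology. It contains $\mathrm{Ham}(M,\omega)$ and has finite index in $\mathrm{Symp}(M,\omega)$. We write $C(\cdot)$ and $N(\cdot)$ for centralizers and normalizers in $\mathcal G$.

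Let $\mathcal E_{\mathbb Q}$ be the category of nontrivial tori in $\mathcal G$, and $\mathcal E_{\mathbb F_p}$ that of nontrivial elementary abelian $p$-subgroups. The morphisms are the homomorphisms induced by conjugation and inclusion.

**Theorem 1.1.** *There is an integer $d=d(M,\omega)$ such that, for $k=\mathbb Q$ and for every $k=\mathbb F_p$, the natural map*
$$\operatorname*{hocolim}_{E\in\mathcal E_k^{op}}BC(E)\longrightarrow B\mathcal G$$
*is an isomorphism on $H_i(-;k)$ for all $i>d$.*

**Corollary 1.2.**

1. *$(M,\omega)$ has a nontrivial Hamiltonian circle action if and only if $H_i(B\mathrm{Symp}(M,\omega);\mathbb Q)\neq0$ for infinitely many $i$.*
2. *If $(M,\omega)$ has no toric action, then $H_i(B\mathcal G;\mathbb Q)\cong\bigoplus H_i(BN(S^1);\mathbb Q)$ for $i>d$, where the sum is over the conjugacy classes of circles.*
3. *If $\mathcal G$ has no element of order $p$, then $H_i(B\mathcal G;\mathbb F_p)=0$ for $i>d$.*

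The second theorem goes from the ambient group to its subgroups. Let $V$ be an elementary abelian $p$-group, and let $\mathrm{Rep}(V,\mathcal G)$ be the set of conjugacy classes of homomorphisms $V\to\mathcal G$. Lannes' functor $T_V$ is the left adjoint of $H^*(BV;\mathbb F_p)\otimes-$ on unstable modules over the Steenrod algebra.

**Theorem 1.3.** *The homomorphisms $V\times C(\rho)\to\mathcal G$ induce an isomorphism*
$$T_VH^*(B\mathcal G;\mathbb F_p)\cong\prod_{\rho\in\mathrm{Rep}(V,\mathcal G)}H^*(BC(\rho);\mathbb F_p).$$

**Corollary 1.4.** *Take cohomology with coefficients in $\mathbb F_p$.*

1. *Two actions $V\to\mathcal G$ are conjugate if and only if they induce the same map $H^*(B\mathcal G)\to H^*(BV)$.*
2. *Given any map $f:BV\to B\mathcal G$ and finitely many classes $x_j\in H^*(B\mathcal G)$, there is an action $\rho:V\to\mathcal G$ with $B\rho^*x_j=f^*x_j$ for all $j$.*
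3. *The restriction $H^*(B\mathcal G)\to\varprojlim H^*(BV)$, where the limit is over all elementary abelian $p$-subgroups, is an $F$-isomorphism. That is, elements of its kernel are nilpotent, and every element of the limit has a $p^r$-th power in its image.*

The third theorem is a homological analogue of Kontsevich's finiteness conjecture for $3$-manifolds, which was proved in [BBS].

**Theorem 1.5.** *Let $\mathcal G_{fr}\subset\mathcal G$ be the stabilizer of a symplectic frame at a point. Then $H_i(B\mathcal G_{fr};\mathbb Z)=0$ for all large $i$.*

We do not determine the homology in low degrees, and we do not claim that it is finitely generated. Actions that are nontrivial on homology are not treated.

The usual approach [AM, McD3, AGK] partitions the space of $\omega$-tame almost complex structures according to their negative curves. In general the open stratum is defined by the absence of many curves, and we have no model for it. We therefore work in a larger space and use inclusion–exclusion to replace each condition "there is no curve in this class" by conditions asserting that curves exist. A prescribed configuration of negative curves is braided over the base of a ruling. It need not be isotopic to an algebraic configuration. Nevertheless, Teichmüller theory shows that its moduli space is a covering of a finite dimensional space, compatibly with all compact group actions.

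*Organization of the paper.* Chapter 2 constructs the ruling and characterizes tameness in terms of curves. Chapter 3 defines the strata, and Chapter 4 constructs their models. Chapter 5 carries out the inclusion–exclusion and proves the results above. The appendix contains a lemma on positive currents.

# Chapter 2. $J$-holomorphic curves in rational surfaces

## 2.1. Preliminaries

We identify $H_2$ with $H^2$ and set $a=[\omega]$. Let $\mathcal P=\{b: b^2>0,\ b\cdot a>0\}$. Since $b^+=1$, every nonzero class in $\overline{\mathcal P}$ pairs positively with $\mathcal P$.

Let $\mathcal D$ be the group of diffeomorphisms acting trivially on homology. Call a symplectic form *admissible* if a path of symplectic forms joins it to the orbit $\mathcal D\cdot\omega$. Let $\mathcal A$ be the Fréchet manifold of almost complex structures tamed by an admissible form. Let $\mathcal A_a$ be the open subset of those tamed by such a form in the class $a$.

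A *$J$-curve* is the image of a simple $J$-holomorphic map from a closed connected surface. A class is *$J$-effective* if it is a sum of classes of $J$-curves. We use positivity of intersections, Gromov compactness, automatic regularity and the adjunction formula as in [MS]. In particular, the class of a $J$-curve satisfies
$$A^2\ge c_1(A)-2. \tag{2.1}$$
We also need the following facts.

* **(F1)** The class of an embedded sphere of square $k\ge-1$, symplectic for an admissible form, is represented by a genus zero stable map through any $k+1$ points, for every $J\in\mathcal A$ [McD1, MS].
* **(F2)** Every rational class in $\mathcal P$ has a multiple which is $J$-effective for every $J\in\mathcal A$. This follows from Taubes' theorem and the wall crossing formula [McD2, LL].
* **(F3)** Cohomologous symplectic forms on $M$ that are joined by a path of symplectic forms are isotopic [McD2].

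**Lemma 2.1.** *Let $B\subset\mathcal P$ be compact and let $c\ge0$. Only finitely many integral classes satisfy (2.1) and $|b\cdot A|\le c$ for some $b\in B$.*

*Proof.* The intersection form is uniformly negative definite on the spaces $b^\perp$. Hence $A^2\le-\epsilon\|A\|^2+C$, and (2.1) bounds $\|A\|$. ∎

We call a $\mathcal D$-map an *equivalence* if it is a weak homotopy equivalence on $H$-fixed sets for every compact Lie subgroup $H\subset\mathcal D$, including the trivial one.

**Lemma 2.2.** *The spaces $\mathcal A_a$ and $\mathcal D/\mathcal G$ are joined by equivalences.*

*Proof.* By (F3) and Moser's theorem, $\mathcal D/\mathcal G$ is the space of admissible forms in the class $a$. Consider the space of pairs $(\omega',J)$ in which such a form tames $J$. On $H$-fixed sets, its projection to $\mathcal A_a$ has nonempty convex fibres, by averaging. Its projection to $\mathcal D/\mathcal G$ has as fibres the contractible spaces of invariant tame structures. ∎

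## 2.2. A ruling common to all tame structures

**Proposition 2.3.** *There is a class $F$ with $F^2=0$ which is represented by an embedded $J$-sphere for every $J\in\mathcal A_a$.*

*Proof.* Suppose first that $M$ is a blow-up. By [LL, KK] there is a standard basis $L,E_1,\dots,E_n$, represented by embedded symplectic spheres, with $c_1=3L-\sum E_i$ and
$$a=\nu L-\sum m_iE_i,\qquad m_1\ge\dots\ge m_n>0,\qquad \nu\ge m_1+m_2+m_3 .$$
Here $m_i=0$ for $i>n$. Put $F=L-E_1$, $Q=2L-E_1-E_2$ and $P_j=3L-E_1-\dots-E_j$. Then
$$a=(\nu-m_1-m_2-m_3)L+(m_1-m_2)F+(m_2-m_3)Q+\sum_{j\ge3}(m_j-m_{j+1})P_j ,\tag{2.2}$$
with nonnegative coefficients.

Fix $J\in\mathcal A_a$. The simple $J$-spheres with $c_1\le1$ cover a set of measure zero. Indeed, the normal line bundle of such a sphere has negative degree, so every element of the kernel of the linearized operator is tangent to the sphere. The solutions whose kernel has dimension $k$ lie in countably many $k$-dimensional Kuranishi manifolds, whose tangent spaces at these solutions are the kernels. Evaluation has rank at most $2$ there, and Sard's theorem applies.

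Choose a point outside this set and outside fixed $J$-holomorphic representatives of the $E_i$. By (F1), a stable map in the class $F$ passes through it. Let $A$ be the class of the simple sphere underlying a component through that point. Then $c_1(A)\ge2$ and $A\cdot E_i\ge0$, and $A\in\overline{\mathcal P}$ by (2.1). Therefore
$$A\cdot L\ge1,\qquad A\cdot F\ge0,\qquad A\cdot Q\ge1,\qquad A\cdot P_j\ge c_1(A)\ge2 .$$
These are equalities when $A=F$, so (2.2) gives $a\cdot A\ge a\cdot F$. The stable map is thus a single simple sphere, and it is embedded by adjunction.

For $S^2\times S^2$, take for $F$ a factor of least area. The condition $A\in\overline{\mathcal P}$ again gives $a\cdot A\ge a\cdot F$. ∎

Suppose that $J\in\mathcal A$ has an embedded sphere in the class $F$. Then every point lies on a unique effective divisor in the class $F$, called a *fibre*. All but finitely many fibres are embedded spheres, and these form a smooth fibration. The other fibres are trees of embedded spheres of negative square [McD1, LZ]. A $J$-curve is either a component of a fibre or is *horizontal*, meaning that $F\cdot A>0$. A horizontal curve with $F\cdot A=1$ is a *section*.

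Sections exist, by (F1) applied to $E_1$ or to the other factor. They are embedded spheres, and the ruling defines a continuous projection onto any one of them.

Let $\mathcal R\subset\mathcal A$ be the set of $J$ which have an embedded sphere in the class $F$ and for which $a$ is positive on every component of every fibre. It is open, by automatic regularity and compactness, and it contains $\mathcal A_a$. If $M=S^2\times S^2$, let $Z_0\subset\mathcal R$ be the open set of structures with a section of square zero. Otherwise let $Z_0=\emptyset$.

**Lemma 2.4.** *Let $J\in\mathcal R$ have a section in the class $s$.*

1. *The classes of $J$-curves with $a\cdot A\le c$ lie in a finite set depending only on $s$ and $c$.*
2. *If $J\notin Z_0$, then $J$ has a section $s'$ with $s'^2<0$ and $a\cdot s'\le a\cdot s$.*

*Proof.* (1) For large $k$, the class $b=s+kF$ lies in $\mathcal P$ and is nonnegative on all $J$-curves. So either $0\le a\cdot A\le c$, or $A$ is orthogonal to a point of the segment $[a,b]$. Apply Lemma 2.1.

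(2) Suppose $s^2\ge0$. If there is a singular fibre, use (F1) to represent $s$ by a stable map through one of its nodes. Otherwise $s^2\ge1$, and we choose a stable map through two points of one fibre. In both cases the stable map consists of a section and a nonempty union of fibre components. This section has smaller $a$-area. By (1) the process terminates. ∎

## 2.3. A numerical criterion for tameness

The following Nakai–Moishezon criterion is usually approached by inflation, which is delicate for tame structures [CPP]. We derive it from Sullivan's duality instead, and claim no novelty for the statement.

**Proposition 2.5.** *A structure $J\in\mathcal A$ lies in $\mathcal A_a$ if and only if $a$ is positive on every $J$-curve.*

*Proof.* Only sufficiency needs proof. By the Hahn–Banach argument of [Su], the class $a$ contains a taming form if $a\cdot T>0$ for every nonzero closed positive current $T$. Such a form is admissible, because the taming forms are a convex set.

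Let $\omega'$ tame $J$, and choose $\epsilon>0$ with $b=a-\epsilon[\omega']\in\mathcal P$. The class $b$ is a positive combination of rational classes in $\mathcal P$. By (F2), $b=\sum b_i[C_i]$ for finitely many $J$-curves $C_i$ and real numbers $b_i\ge0$. By Lemma A.1,
$$T=\sum c_i[C_i]+T',$$
where $c_i\ge0$, the current $T'$ is closed and positive, and $T'\cdot C_i\ge0$ for all $i$. Hence
$$a\cdot T=\sum c_i\,a\cdot C_i+b\cdot T'+\epsilon\,T'(\omega')>0. \qquad∎$$

# Chapter 3. Partition of the space of almost complex structures

## 3.1. Singular points

The local facts in this section are close to those in [MW, Bar]. Let $J$ be defined near $0\in\mathbb C^2$, with $J(0)=i$. For a $J$-holomorphic germ $u$, put
$$\hat u(t)=\sum_k\partial_t^ku(0)\,t^k/k! .$$
The truncations of $\hat u$ are the *holomorphic jets* of $u$.

**Lemma 3.1.** *Let $u_1,\dots,u_r$ be the branches at $0$ of a finite union of distinct $J$-curves. The formal plane curve with branches $\hat u_j$ has the same multiplicities, intersection numbers and $\delta$-invariants. Its equisingularity type does not depend on the chart.*

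*Proof.* The difference $w=u-v$ of two $J$-holomorphic germs through $0$ satisfies $\partial_xw+J(u)\partial_yw=O(|w|)$. Its lowest Taylor term is therefore holomorphic, so $w$ and $\hat u-\hat v$ vanish to the same order. This remains true after holomorphic substitutions in $u$ and $v$. These orders are independent of the chart, and they determine the equisingularity type. Distinct sheets have finite order of contact by [MW].

Branches with different tangent lines have intersection number equal to the product of their multiplicities. Now consider two branches, possibly equal, tangent to the first axis. Precompose them with power maps and holomorphic changes of variable so that the first components of $\hat u$ and $\hat v$ equal $t^m$ to high order. For each $m$-th root of unity $\zeta$ giving distinct sheets,
$$u(t)-v(\zeta t)=(0,c_\zeta)\,t^{\nu_\zeta}+O(|t|^{\nu_\zeta+1}),\qquad c_\zeta\ne0 . \tag{3.1}$$
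The solution $t'$ of $v^1(t')=u^1(t)$ near $\zeta t$ satisfies $t'-\zeta t=O(|t|^{\nu_\zeta+2-m})$. Since $dv^2=O(|t|^m)$, we get $u^2(t)-v^2(t')=c_\zeta t^{\nu_\zeta}+O(|t|^{\nu_\zeta+1})$.

The sheets thus wind around each other exactly as those of the formal curve do. Intersection numbers and $\delta$-invariants are computed from these winding numbers. ∎

We call this equisingularity type the *type* of the singular point. For large $N$, the holomorphic $N$-jets of a given type form a smooth locally closed subvariety. Indeed, in Puiseux form the type is defined by linear equations and inequations on the coefficients.

**Lemma 3.2.** *Let $u$ be a $J$-holomorphic germ through $0$, and set $J_\lambda(x)=J(\lambda x)$ for $0\le\lambda\le1$.*

1. *There are $J_\lambda$-holomorphic germs $u_\lambda$, with $u_1=u$, which all have the same holomorphic $N$-jet. They are smooth in $\lambda$, continuous in compact families, and compatible with linear symmetries.*
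2. *The germ $u$ lies in a smooth family of $J$-holomorphic germs parametrized by all nearby holomorphic $N$-jets.*

*Proof.* The equation for $J_\lambda$ is $\bar\partial u+q(\lambda u)\overline{\partial u}=0$, with $q(0)=0$. Let $R:C^{N,\alpha}\to C^{N+1,\alpha}$ be the Cauchy transform on the unit disc, minus its holomorphic Taylor polynomial of degree $N$. The map
$$\Psi_\lambda(u)=u+R\big(q(\lambda u)\overline{\partial u}\big)$$
is a diffeomorphism near $0$, uniformly in $\lambda$. It preserves holomorphic $N$-jets, and it identifies $J_\lambda$-holomorphic maps with holomorphic maps. After rescaling the domain we may assume that $u$ is small. For (1), take $u_\lambda=\Psi_\lambda^{-1}\Psi_1(u)$. For (2), add small polynomials to $\Psi_1(u)$. ∎

## 3.2. The strata

Fix a finite set $S$ of classes with $F\cdot A>0$ and $A^2<0$, containing a class $s$ with $F\cdot s=1$. Define
$$Z_S=\{J\in\mathcal R:\text{ every class in } S \text{ is represented by a $J$-curve}\}.$$
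A curve of negative square is the only effective divisor in its class. Being effective is a closed condition, and so is having a reducible or nonreduced representative. Hence $Z_S$ is locally closed.

For $J\in Z_S$, let $C_h$ be the union of the curves in the classes of $S$. A fibre is *special* if it is singular or meets $C_h$ in fewer than $F\cdot C_h$ points. Let $\mathcal C(J)$ be the union of $C_h$ and the special fibres. We mark the preimages of its singular points in its normalization.

The *type* of $\mathcal C(J)$ records the classes and genera of its components, the types of its singular points, and the component containing each branch. A *stratum* is the set of all $J\in Z_S$ of one type. It is $\mathcal D$-invariant. No condition is imposed on the other horizontal curves of $J$.

**Lemma 3.3.** *There are finitely many types. If $J\in Z_S$, and the union of $C_h$ with some fibres has a type $\tau$ that occurs in $Z_S$, then that union is $\mathcal C(J)$.*

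*Proof.* We use three counts.

* The singular fibres, with $k_f$ components each, satisfy $\chi(M)=4+\sum(k_f-1)$.
* The singular points of $C_h$ are counted by adjunction and by the intersection numbers of its components.
* The normalization of each horizontal curve is a topological branched covering of the base, by positivity of intersections. Its ramification is counted by the Riemann–Hurwitz formula.

All contributions are nonnegative, and a fibre is special exactly when it contributes to one of the counts. This bounds the number of special fibres. Adjunction then bounds the total $\delta$-invariant of $\mathcal C(J)$, and finiteness follows. A union of type $\tau$ exhausts all three counts, so it omits no special fibre. ∎

**Proposition 3.4.** *The strata of $Z_S$ can be ordered so that each is closed in the complement of the preceding ones. Each stratum $Z$ is a submanifold of $\mathcal A$ of finite codimension. If $\nu$ is its normal bundle and $H\subset\mathcal D$ is a compact Lie subgroup, then $Z^H$ is a submanifold of $\mathcal A^H$ with normal bundle $\nu^H$.*

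*Proof. Ordering.* Let $J_n\to J$ in $Z_S$, with all $J_n$ of type $\tau$. We compare the following invariants in turn, assuming at each step that the earlier ones do not change in the limit.

1. The monoid generated by the classes of fibre components can only grow. If it does not grow, its indecomposable elements are unchanged, so fibre components converge to fibre components.
2. The total geometric genus of $C_h$ can only drop. If it does not drop, the normalizations converge smoothly, because the limiting curves are irreducible and reduced.
3. The counts in Lemma 3.3 are now conserved locally. So the special fibres of $J$ are exactly the limits of those of $J_n$, and their number can only drop.
4. The same reasoning applies to the numbers of singular points and of marked points.
5. The multiplicities of the branches can only grow. If they do not grow, the contact orders in (3.1) can only grow.

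If nothing changes, then $J$ has type $\tau$ and the marked normalizations converge smoothly. Ordering the finitely many types lexicographically by these invariants proves the first assertion.

*The equations.* Fix $J_0\in Z$. Near $J_0$, the stratum is described by the following problem. The unknowns are a marked complex structure on the normalization and a map from the normalization to $M$, of high Sobolev class, modulo reparametrization. The equations are the Cauchy–Riemann equation, the incidences of the marked points, and the conditions on holomorphic jets that prescribe the types. By the convergence just established and Lemma 3.3, a structure near $J_0$ lies in $Z$ exactly when this problem has a solution near the given one. For fixed $J$ the linearization is Fredholm.

*The linearization is onto when $J$ varies.* Near the marked points, the linear equation can be solved with any right-hand side and any holomorphic jets, as in Lemma 3.2. After cutting off, an error supported away from these points remains. We remove it using sections that vanish to high order at the marked points, together with variations of $J$ near one smooth point of each component. This is possible because an element of the cokernel would vanish on an open subset of each component, and hence everywhere by unique continuation.

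*The linearization is injective for fixed $J$.* Let $\eta$ be a variation of the map that lies in the kernel. On a component of negative square, the normal line bundle has negative degree. So on these components $\eta=du(\xi)$ away from the marked points, for a vector field $\xi$.

Let $x$ be a singular point of the union of these components. Choose a singular branch $u$ at $x$ and put $v(t)=u(\zeta t)$ with $\zeta\neq1$. If all branches at $x$ are smooth, choose two of them, $u$ and $v$. Normalizing as in (3.1) when they are tangent, we have $w=u-v=ct^\nu+\cdots$, with $c$ not tangent to $v$. Since the type is preserved, the variation of $w$ is $O(|t|^\nu)$. This variation equals
$$dw(\xi)+dv(\xi-\xi'),$$
where $\xi'$ is the vector field belonging to $v$. Its component normal to $v$ has size comparable to $|t|^{\nu-1}|\xi|$. Hence $\xi=O(|t|)$, and the point $x$ does not move.

A smooth special fibre either passes through such a point or is tangent to a smooth branch of $C_h$. In both cases its normal variation vanishes at one point. Its normal bundle has degree zero, so that variation vanishes identically. The preceding argument now applies at every singular point and to every singular branch. Thus $\xi$ extends by zero over the marked points, and $\eta$ is a reparametrization.

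*Conclusion.* Work in a linear chart at $J_0$. Choose a finite dimensional space $W$ of variations of $J$ that maps isomorphically onto the cokernel of the fixed-$J$ linearization. By the implicit function theorem with parameters, each nearby $J$ determines a unique small $w(J)\in W$ with $J+w(J)\in Z$. The map $w$ is a smooth submersion with zero set $Z$. If $H$ fixes $J_0$, choose the chart and $W$ invariantly. Then $w$ is equivariant, by uniqueness. ∎

# Chapter 4. Homotopical description of the strata

A *model* consists of a compact Lie group $K$, a locally finite $K$-CW complex $Y$ of finite dimension with finitely many orbit types, and a $K$-equivariant principal $\mathcal D$-bundle $P\to Y$ on which $K$ acts freely. The quotient $P/K$ is then a $\mathcal D$-space. The complex $Y$ may have infinitely many cells.

**Theorem 4.1.** *Let $Z$ be a stratum of some $Z_S$, or let $Z=Z_0$. There are a model and an equivalence $\Phi:P/K\to Z$.*

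For $Z_0$ this is Gromov's argument [Gr], with $K=SO(3)\times SO(3)$ and $Y$ a point. A structure in $Z_0$ has two transverse rulings. Round metrics on the two leaf spaces identify $M$ with $S^2\times S^2$ up to $K$. The $H$-invariant choices of these metrics form a contractible space, and so do the $H$-invariant structures with two given rulings.

For the rest of the chapter, $Z$ is a stratum of $Z_S$ of type $\tau$. When a space is defined by a condition near a closed set, compact families in it are required to satisfy the condition on a common neighbourhood. The description of pseudoholomorphic curves by braids used below comes from the theory of braid monodromy; see [KhK, ST].

## 4.1. Standard configurations

Each singular fibre can be contracted onto the component which meets the section $s$, since that component has multiplicity one. Fix an order of contractions depending only on $\tau$, and put $e=-s^2$.

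Let $\mathbb F_e$ be the Hirzebruch surface with negative section $\sigma$, so that $\mathbb F_e\setminus\sigma$ is the total space of $\mathcal O(e)$. Let $K=U(2)/\mathbb Z_e$, a maximal compact subgroup of $\mathrm{Aut}(\mathbb F_e)$. A *standard configuration* consists of:

* a finite set $\Delta\subset\mathbb CP^1$;
* an ordered sequence of blow-ups $X\to\mathbb F_e$, with centres over $\Delta$ and off $\sigma$;
* a closed set $\Gamma\subset X$ which is a reduced complex curve without vertical components near the fibres over $\Delta$, and which elsewhere is a smooth unbranched multisection disjoint from $\sigma$.

The order of contractions identifies $H_2(M)$ with $H_2(X)$. We require that the union of $\sigma$, $\Gamma$ and the fibres over $\Delta$ have type $\tau$.

Let $r=F\cdot C_h-1$. The curve $\Gamma$ has an equation
$$w^r+p_1w^{r-1}+\dots+p_r=0,$$
where $p_j$ is a section of $\mathcal O(je)$, smooth off $\Delta$ and meromorphic near $\Delta$. The type bounds the orders of the poles and the order of the discriminant. It therefore gives an $N$ such that the Laurent expansions of the $p_j$ up to order $N$ determine all the local types.

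Let $\mathcal V$ be the set of all choices of $\Delta$, of the centres and of these truncated expansions, for which the fibres and the local types are as in $\tau$. It is a semialgebraic $K$-set. Such a set equivariantly deformation retracts onto a finite $K$-CW complex [PS].

For $v\in\mathcal V$, let $\mathcal X_v$ be the space of all multisections $\Gamma$ with local data $v$. As $v$ varies in a small open set, the boundary braids over small circles around $\Delta$ change by an isotopy. Inserting this isotopy in annuli shows that the spaces $\mathcal X_v$ form a fibration, and likewise on fixed sets. In particular, the sets $\pi_0\mathcal X_v$ form a $K$-equivariant covering space of $\mathcal V$.

**Lemma 4.2.** *Let $H\subset K$ be a closed subgroup which fixes $v$ and preserves a component of $\mathcal X_v$. Then the $H$-fixed set of that component is nonempty and weakly contractible.*

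*Proof.* For $r\le1$ the space $\mathcal X_v$ is affine, so assume $r\ge2$. Then $\Delta\neq\emptyset$, since any two sections of $\mathcal O(e)$ meet. The germs with expansions $v$ form an affine space, so we may fix one $H$-invariant germ.

A multisection is now a section, prescribed near $\Delta$, of a bundle $\mathcal Q\to\mathbb CP^1\setminus\Delta$. Its fibre is the unordered configuration space $\mathrm{Conf}_r(\mathbb C)$. Choose a section $\gamma$ in the given component, and let $\widetilde{\mathcal Q}$ be the fibrewise universal cover based at $\gamma$.

By existence and uniqueness of lifts, the component is the space of sections of $\widetilde{\mathcal Q}$ that agree with the base section near $\Delta$. The fibres of $\widetilde{\mathcal Q}$ are contractible, so the component is contractible. For $h\in H$, there is thus a unique homotopy class of paths from $\gamma$ to $h\gamma$. These paths lift the action of $H$ to $\widetilde{\mathcal Q}$.

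By equivariant obstruction theory, it suffices to show that each isotropy group of the base has contractible fixed set in its fibre. It acts there by lifts of rotations of $\mathbb C$. The group of all such lifts has identity component $\mathbb R$, because the full twist has infinite order. So the isotropy group acts through a finite group $H'$.

Split off the barycentre of the configuration. The fibre becomes $\mathbb C\times\mathcal B$, where $H'$ acts linearly on the first factor. The lifted scaling action makes $\mathcal B$ a principal $\mathbb C$-bundle over the Teichmüller space of the sphere with $r+1$ punctures, and this action commutes with $H'$.

A finite group of mapping classes has a nonempty fixed set in Teichmüller space [Ker]. That set is the Teichmüller space of the quotient orbifold, and so is contractible. Over a fixed point, $H'$ acts on the fibre of $\mathcal B$ by translations of finite order, hence trivially. So $\mathcal B^{H'}$ is a $\mathbb C$-bundle over a contractible space. ∎

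An almost complex structure on $X$ is *adapted* to a standard configuration if it equals the complex structure of $X$ near the fibres over $\Delta$, and makes $\sigma$, $\Gamma$ and all fibres holomorphic with their natural orientations.

These are pointwise conditions. The structure must preserve one oriented plane, or two positively transverse oriented planes. At each point the solutions form a contractible space, and so do the solutions invariant under a compact group. Hence the $H$-invariant adapted structures form a nonempty contractible space.

Every adapted structure is tame. Let $\omega_X$ be a Kähler form, and let $\alpha$ be the pull-back of an area form on $\mathbb CP^1$. Then $\alpha$ is nonnegative on complex lines, and $\omega_X$ is positive on those complex lines on which $\alpha$ vanishes. So $\omega_X+t\alpha$ tames for large $t$.

Let $Y$ be the union of those components of the covering space above whose configurations have type $\tau$ and whose adapted structures pull back to $Z$. Here the pull-back is by a diffeomorphism $\varphi:M\to X$ that induces the fixed identification on homology. Let $P\to Y$ be the bundle of all such $\varphi$.

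Let $\widehat P\to P$ be obtained by choosing, in addition, a multisection in the given component and a structure adapted to it. By Lemma 4.2 and the preceding remarks,
$$\widehat P/K\longrightarrow P/K\quad\text{is an equivalence.}\tag{4.1}$$
By Lemma 3.3, pulling back the adapted structure defines a $\mathcal D$-map $\widehat P/K\to Z$.

## 4.2. Straightening

Let $Z'\subset Z$ consist of the structures which are integrable near the singular points of $\mathcal C(J)$. Let $Z''\subset Z'$ consist of those which are integrable near the special fibres. Related modifications of $J$ appear in [ST]. Here they must also preserve the type.

**Lemma 4.3.** *The inclusions $Z''\subset Z'\subset Z$ are equivalences.*

*Proof.* For each inclusion, take a family of $H$-invariant structures over a disc. We deform it into the smaller space, in such a way that members already in the smaller space stay there. All changes will be $C^0$-small and supported near the special fibres. They therefore preserve tameness and leave some smooth fibre unchanged. By Lemma 3.3, it suffices to preserve the type of the configuration.

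*First inclusion.* At the singular points, choose equivariant charts in which the isotropy groups act linearly and $J(0)=i$. Choose equivariant holomorphic parameters on the branches. Lemma 3.2 gives $J_\lambda$-holomorphic germs $\mathcal C_\lambda$, and Lemma 3.1 shows that their type is constant.

These germs have no other singular points in a ball of uniform size. Indeed, the total $\delta$-invariant in a ball is locally constant in the parameters, and the origin accounts for all of it. Moreover $\partial_\lambda u_\lambda=o(|u_\lambda|)$, since the leading term of each branch does not depend on $\lambda$.

Let $\chi$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $0\le\theta\le1$, put $\beta(x)=1-\theta\chi(|x|/\epsilon)$, and replace the curve by
$$\{x: x\in\mathcal C_{\beta(x)}\}.$$
In the shell $\epsilon\le|x|\le2\epsilon$, a branch is parametrized by $u_{\lambda(t)}(t)$, where $\lambda(t)$ solves $\lambda=\beta(u_\lambda(t))$. As $\epsilon\to0$ we have $|d\beta|\,|\partial_\lambda u_\lambda|\to0$. So the solution is unique, and the new tangent planes approach those of $\mathcal C_\lambda$. Two sheets passing through the same point have the same value of $\lambda$ there. Hence no new intersections occur.

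Replace $J$ by $J_{\beta(x)}(x)$. Then make a $C^0$-small equivariant correction in the shell so that the new curve is holomorphic, with no correction where it is holomorphic already. At $\theta=1$ the structure is constant near the singular points. If it was integrable near them to begin with, it remains so throughout.

*Second inclusion.* Let $\Sigma$ be a component of a special fibre. Choose an equivariant tubular neighbourhood of $\Sigma$ which is complex linear along $\Sigma$ and holomorphic near the singular points of $\mathcal C(J)$.

Rescaling the normal direction deforms $J$ to a structure defined by a real linear Cauchy–Riemann operator on the normal bundle. Deleting the antilinear part of this operator then deforms it to an integrable structure. The whole path is constant along $\Sigma$ and near the singular points. It consists of integrable structures if $J$ was integrable near $\Sigma$.

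Cut the path off in a thin neighbourhood of $\Sigma$. The other components meet this neighbourhood only where nothing has changed, so the configuration stays holomorphic. ∎

*Proof of Theorem 4.1.* The map $\widehat P/K\to Z$ takes values in $Z''$. For $J\in Z''$, the ruling is holomorphic near the special fibres and is a smooth bundle elsewhere. A lift of $J$ to $\widehat P/K$ amounts to the following choices, of which the first three must agree with $J$ near the special fibres:

1. a complex structure on the base;
2. complex structures on the fibres, which make the complement of $s$ in the smooth fibres a bundle of complex affine lines;
3. a holomorphic structure on this affine bundle;
4. an isomorphism of the blown-down surface with $\mathbb F_e$, modulo $K$.

The first two choices are sections of bundles of hyperbolic planes. The third lies in an affine space, and there is no integrability condition because the base is a curve. The blown-down surface is ruled over $\mathbb CP^1$ and has a section of square $-e$, so it is $\mathbb F_e$. The fourth choice lies in a copy of $\mathrm{Aut}(\mathbb F_e)/K$.

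Each of these spaces has a nonempty contractible fixed set for every compact group acting on the preceding data, and the choices extend in families. So $\widehat P/K\to Z''$ is an equivalence. By Lemma 4.3, so is $\widehat P/K\to Z$.

Finally, restrict $Y$ to a finite $K$-CW deformation retract of $\mathcal V$. A covering of such a complex is locally finite and finite dimensional. It has finitely many orbit types, because its isotropy groups are open subgroups of those of the base. Using Lemma 4.2, choose a multisection and an adapted structure equivariantly over $Y$, cell by cell. This gives a section of (4.1), and its composite with the map to $Z$ is $\Phi$. ∎

# Chapter 5. Centralizers and the cohomology of $B\mathcal G$

## 5.1. Cutting and pasting

A *pair* will mean a pair $(X,X')$ of $\mathcal D$-spaces together with a $\mathcal D$-map $X\to\mathcal A$. It is *basic* if $X=(\nu\times_YP)/K$ for a model and a $K$-vector bundle $\nu\to Y$ of bounded rank, and $X'$ is the complement of the zero section.

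A class of pairs is *thick* if it has the following two properties.

* Suppose that a map of pairs over $\mathcal A$ is a homology isomorphism on $H$-fixed pairs, for every compact Lie subgroup $H$ and every local coefficient system on $\mathcal A^H$. Then its source belongs to the class if and only if its target does.
* If two of the three pairs of a triple belong to the class, then so does the third.

**Theorem 5.1.** *A thick class which contains the basic pairs contains $(\mathcal A_a,\emptyset)$.*

*Proof.* Let $Z\subset\mathcal A$ be invariant and locally closed. Choose an invariant open set $U$ in which $Z$ is closed, and call $Z$ *good* if $(U,U\setminus Z)$ belongs to the class. By excision this does not depend on $U$. If $Z_1$ is closed in $Z$ and two of $Z$, $Z_1$, $Z\setminus Z_1$ are good, then so is the third.

*Step 1: $Z_0$ and the sets $Z_S$ are good.* By Proposition 3.4, it suffices to treat $Z_0$ or a single stratum $Z$. Pull the normal bundle back by the map $\Phi$ of Theorem 4.1. This gives a $K$-vector bundle $\nu$ over $Y$, whose rank is fixed by the type.

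Using a partition of unity and averaging, lift $\nu$ to variations of the almost complex structure. Exponentiating a small invariant disc bundle gives a map from a basic pair to $(U,U\setminus Z)$. On each fixed set, this map is a weak equivalence on the zero section and an isomorphism on normal bundles. By the Thom isomorphism for submanifolds of finite codimension [Ee], it is a homology isomorphism.

*Step 2: an order on classes.* Order the classes with $F\cdot A>0$ first by $a\cdot A/F\cdot A$, then lexicographically by the vector $A/F\cdot A$ in a fixed basis, and finally by $F\cdot A$. Let $\mathcal N$ be the set of those classes that satisfy (2.1), have $A^2<0$, and satisfy either $a\cdot A\le0$ or $F\cdot A=1$.

A horizontal curve with $a\cdot A\le0$ has negative square, since otherwise $A\in\overline{\mathcal P}$. So its class lies in $\mathcal N$. We claim:

> $(*)$ If $J\in\mathcal R$, and $A\in\mathcal N$ is $J$-effective but is not the class of a $J$-curve, then some earlier element of $\mathcal N$ is the class of a $J$-curve.

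Write $A=\sum m_iA_i+A'$, where the $A_i$ are horizontal curves and $A'$ is a sum of fibre components. If $A'\neq0$, then $a\cdot A'>0$, so some $A_i$ precedes $A$. If $A'=0$, then $A/F\cdot A$ is a convex combination of the vectors $A_i/F\cdot A_i$, and again some $A_i$ precedes $A$.

If this $A_i$ has $a\cdot A_i\le0$, we are done. Otherwise $a\cdot A>0$, so $A$ and $A_i$ are classes of sections and $a\cdot A_i<a\cdot A$. No negative class is effective for a structure in $Z_0$, so Lemma 2.4(2) applies and proves $(*)$.

*Step 3: removing curves.* Let $s\in\mathcal N$ satisfy $a\cdot s>0$, so that $F\cdot s=1$. Let $W_s$ be the set of $J\in\mathcal R$ for which $s$ is the first element of $\mathcal N$ represented by a $J$-curve.

By Lemma 2.4(1), only finitely many elements $A_1<\dots<A_l$ of $\mathcal N$ precede $s$ and are represented by a curve for some $J\in Z_{\{s\}}$. For $\{s\}\subset S\subset\{s,A_{j+1},\dots,A_l\}$, define
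$$X(S,j)=\{J\in Z_S:\text{ none of }A_1,\dots,A_j\text{ is represented by a $J$-curve}\}.$$
By compactness and $(*)$, the set $X(S\cup\{A_j\},j-1)$ is closed in $X(S,j-1)$. Its complement is $X(S,j)$. The sets $X(S,0)=Z_S$ are good by Step 1. By induction on $j$, every $X(S,j)$ is locally closed and good. In particular, $W_s=X(\{s\},l)$ is good.

*Step 4: conclusion.* By Propositions 2.3 and 2.5 and Lemma 2.4(2),
$$\mathcal A_a=Z_0\sqcup\bigsqcup_{s\in\mathcal N,\ a\cdot s>0}W_s .$$
This union is finite. Indeed, on $\{F\cdot s=1\}$ the function $s^2-c_1(s)$ is unchanged by adding $F$, and its quadratic part is negative definite modulo $F$. So (2.1) leaves finitely many cosets of $\mathbb ZF$. In each coset, the inequalities $s^2<0<a\cdot s$ leave finitely many classes.

By $(*)$, each $W_s$ is closed in the complement in $\mathcal A_a$ of the earlier ones. Hence $\mathcal A_a$ is good. ∎

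## 5.2. Proofs of the main results

Let $G$ be one of the groups $\mathcal D$, $\mathcal G$, or a compact Lie group, and let $X$ be a $G$-space. We write $X_{hG}$ for the Borel construction. For a compact Lie group $E$, set
$$\mathrm{Fix}_E^G(X)=\bigsqcup_{\rho\in\mathrm{Rep}(E,G)}(X^\rho)_{hC_G(\rho)} .$$
This is the Borel construction of the space of pairs $(\rho,x)$ with $x\in X^\rho$, so it is functorial in $E$.

By the equivariant Moser theorem, the centralizer of $\rho$ in $\mathcal D$ has open orbits on the space of $\rho$-invariant forms in $\mathcal D/\mathcal G$. With Lemma 2.2, this gives
$$\mathrm{Fix}^{\mathcal D}_E(\mathcal A_a)\simeq\bigsqcup_{\rho\in\mathrm{Rep}(E,\mathcal G)}BC(\rho).\tag{5.1}$$

For a basic pair, $K$ and $\mathcal D$ both act freely on $\nu\times_YP$. Applying $\mathrm{Fix}^{K\times\mathcal D}_E$ to this space and dividing by either factor gives
$$\mathrm{Fix}^{\mathcal D}_E\big((\nu\times_YP)/K\big)\simeq\mathrm{Fix}^K_E(\nu),\tag{5.2}$$
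and likewise for the complement of the zero section. Both equivalences are natural in $E$ and respect injectivity of $\rho$. For trivial $E$ they identify the Borel constructions.

*Proof of Theorem 1.1.* Let $E$ run over the groups $(S^1)^j$ if $k=\mathbb Q$, and over the groups $(\mathbb Z/p)^j$ if $k=\mathbb F_p$. Here $j\ge1$, and the morphisms are the monomorphisms. Let $S_k(X)$ be the homotopy colimit of the parts of $\mathrm{Fix}_E^G(X)$ on which $\rho$ is injective. It maps to $X_{hG}$. By (5.1), for $X=\mathcal A_a$ this is the map in the theorem.

Consider the pairs for which the cone of this natural map has vanishing $k$-homology above some degree independent of $k$. They form a thick class, so it suffices to treat basic pairs.

By (5.2), we may work with the disc and sphere bundles of $\nu$, which form a finite dimensional $K$-CW pair. A cell $K/H\times D^i$ contributes the $i$-fold suspension of the cone of $S_k(\mathrm{pt})\to BH$. There are three cases.

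* Suppose that $H$ is finite, of order invertible in $k$. Then $S_k(\mathrm{pt})$ is empty and $BH$ is $k$-acyclic. The cell contributes only in degree $i$.
* Suppose that $k=\mathbb F_p$ and $H$ has an element of order $p$. The theorem of Jackowski and McClure [JM] states that the map is a mod $p$ homology equivalence.
* Suppose that $k=\mathbb Q$ and $\dim H>0$. Let $N_H$ be the normalizer of a maximal torus. The fixed set of a torus in $H/N_H$ is the space of maximal tori of its centralizer, which is rationally acyclic. So we may replace the point by $H/N_H$, that is, replace $H$ by $N_H$. The category of tori mapping injectively to $N_H$ has a terminal object. Hence the map is a rational equivalence.

The cone therefore has no homology above $\dim Y+\operatorname{rank}\nu$. ∎

*Proof of Corollary 1.2.* In (3) the indexing category is empty. In (2) all its objects are circles, and the homotopy colimit is the disjoint union of the spaces $BN(S^1)$.

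If there is no circle action, then $H_i(B\mathcal G;\mathbb Q)=0$ for $i>d$. By transfer, the same holds for $B\mathrm{Symp}(M,\omega)$. Conversely, let a nontrivial circle action have Hamiltonian $h$ of mean zero. The fibre integral of the fourth power of the coupling class lies in $H^4(B\mathrm{Symp}(M,\omega);\mathbb R)$. Its restriction to $BS^1$ is a nonzero multiple of $\int h^2\omega^2$ times a generator [Re]. So none of its powers vanishes. ∎

*Proof of Theorem 1.3.* We use the following results of Lannes [La]. The functor $T_V$ is exact and commutes with suspensions and direct sums. For a compact Lie group $H$, the natural map
$$T_VH^*(X_{hH})\to H^*(\mathrm{Fix}^H_V X)$$
is an isomorphism when $X$ is a point. By exactness, it is then an isomorphism for every finite $H$-CW pair.

By the five lemma, the $\mathcal D$-pairs for which the corresponding map is an isomorphism form a thick class. By (5.1), (5.2) and Theorem 5.1, it suffices to treat the $K$-pair $(\nu,\nu\setminus0)$.

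Filter this pair by the skeleta of $Y$. The cohomology of each layer is a suspension of a product of Thom modules, one for each cell $K/H\times D^i$. The result holds for each factor, so it remains to commute $T_V$ with the product.

Only finitely many isomorphism types of unstable modules occur as factors. Indeed, there are finitely many groups $H$ and finitely many orientation characters. The Steenrod operations on a Thom module are then determined by characteristic classes of bounded degree, which lie in finite groups $H^j(BH;\mathbb F_p)$.

For each factor $\mathsf M$, both $\mathsf M$ and $T_V\mathsf M$ are finite dimensional in every degree. So for any set $I$,
$$T_V(\mathsf M^I)=T_V(\mathsf M\otimes\mathbb F_p^I)=T_V\mathsf M\otimes\mathbb F_p^I=(T_V\mathsf M)^I. \tag{5.3}$$
The filtration is finite, so the theorem follows. ∎

*Proof of Corollary 1.4.* By Theorem 1.3, the degree zero part of $T_VH^*(B\mathcal G)$ is the ring of all functions $\mathrm{Rep}(V,\mathcal G)\to\mathbb F_p$. By adjunction, maps of unstable algebras $H^*(B\mathcal G)\to H^*(BV)$ correspond to ring homomorphisms from this ring to $\mathbb F_p$. The map $B\rho^*$ corresponds to evaluation at $\rho$.

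Different points give different evaluations, which proves (1). On any finite set of functions, a ring homomorphism agrees with some evaluation. Applying this to the functions $\rho\mapsto\langle B\rho^*x_j,c\rangle$, with $c\in H_{\deg x_j}(BV)$, proves (2).

For (3), a map of unstable algebras is an $F$-isomorphism if it induces an isomorphism on the degree zero part of $T_W$ for every elementary abelian $p$-group $W$ [HLS, Part II].

Every compact subgroup of $\mathcal G$ fixes a point of $\mathcal A_a$. By Theorem 4.1 it embeds in $U(2)/\mathbb Z_e$ or in $SO(3)\times SO(3)$. So the subgroups $V$ have bounded rank. The limit is an equalizer of two maps between products of the algebras $H^*(BV)$. By exactness and (5.3), the degree zero part of $T_W$ of the limit is the ring of functions on
$$\operatorname{colim}_V\mathrm{Hom}(W,V)=\mathrm{Rep}(W,\mathcal G).$$
This agrees with Theorem 1.3. ∎

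*Proof of Theorem 1.5.* For a $\mathcal D$-space $X$ over $\mathcal A$, let $\mathrm{Fr}(X)\to X$ be the bundle whose fibre is the complex frame bundle of $(M,J)$. The pairs for which the Borel construction of $(\mathrm{Fr}(X),\mathrm{Fr}(X'))$ has vanishing integral homology in high degrees form a thick class.

For a basic pair, this Borel construction is that of $K$ acting on a bundle of frames over $\nu$. The action is free, because an isometry of a connected manifold that fixes a frame is the identity. So the Borel construction has the homotopy type of a finite dimensional pair, and Theorem 5.1 applies.

Finally, $\mathcal G$ acts transitively on symplectic frames, and both complex and symplectic frames retract onto unitary frames. By Lemma 2.2, $\mathrm{Fr}(\mathcal A_a)_{h\mathcal D}\simeq B\mathcal G_{fr}$. ∎

# Appendix A. Positive currents and curves

A *positive current* is a functional $T(\alpha)=\int\alpha(\ell)\,d\mu(\ell)$ on $2$-forms. Here $\mu$ is a finite measure on the bundle of complex tangent lines, which we regard as unit bivectors. The decomposition below is a version of the theorems of Siu and El Mir; see [El] for the almost complex setting.

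**Lemma A.1.** *Let $C$ be a $J$-curve and $T$ a closed positive current. Then $T=c[C]+T'$, where $c\ge0$ and $T'$ is a closed positive current with no mass on the smooth part of $C$. Any such $T'$ satisfies $T'\cdot C\ge0$.*

*Proof.* Let $u:\Sigma\to M$ be the normalization. Choose a smooth family of maps $u_w$, for $w$ near $0\in\mathbb R^r$, with $u_0=u$ and the following two properties:

* the map $w\mapsto u_w(z)$ is a submersion for every $z$;
* every $u_w$ is $J$-holomorphic on a fixed neighbourhood $O$ of the preimages of the singular points.

Such a family is obtained by cutting off the local families of Lemma 3.2(2) and adding deformations supported away from those preimages.

Let $\varrho\ge0$ be a bump function of integral one with $\varrho(0)>0$. Average the currents $[u_w]$ against $\epsilon^{-r}\varrho(w/\epsilon)$. The result is a smooth closed form $\theta_\epsilon$ dual to $C$.

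For a complex line $\ell$ at $x$, the value $\theta_\epsilon(\ell)$ is an integral over the set $\{(z,w):u_w(z)=x\}$. The integrand is the oriented volume of $\ell\wedge du_w(T_z\Sigma)$, multiplied by a nonnegative density. It is nonnegative for $z\in O$.

Over a compact part of the smooth locus, the total density is $O(\epsilon^{-2})$. It is at least $c_0\epsilon^{-2}$ when $x$ is within distance $c_0\epsilon$ of that part. There the plane $du_w(T_z\Sigma)$ is the graph of a map $v\mapsto Av+B\bar v$ over a complex line, with $A,B=O(\epsilon)$. Its oriented volume with the complex line of slope $m$ is a positive multiple of
$$|m-A|^2-|B|^2\ \ge\ \tfrac12|m|^2-O(\epsilon^2).$$

Let $y$ be an $\mathbb R^2$-valued defining function for $C$ on a small ball $U$ centred at a smooth point. We obtain positive constants $c_1,c_2,c_3$ such that
$$T\cdot C=T(\theta_\epsilon)\ \ge\ c_1\epsilon^{-2}\int_{U\cap\{|y|\le c_2\epsilon\}}\big|dy|_\ell\big|^2\,d\mu\ -\ c_3\,\mu(N_\epsilon).\tag{A.1}$$
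Here $N_\epsilon$ is an $O(\epsilon)$-neighbourhood of a fixed compact subset of the smooth part of $C$. If $T$ has no mass on the smooth part, letting $\epsilon\to0$ gives $T\cdot C\ge0$.

In general, (A.1) shows that the first term on its right-hand side is bounded. So the part $T_C$ of $T$ lying on the smooth locus is tangent to $C$.

Let $\chi_\epsilon$ be a cutoff function of $|y|$, equal to $1$ for $|y|\le c_2\epsilon/2$ and to $0$ for $|y|\ge c_2\epsilon$. Let $\beta$ be a $1$-form supported in $U$. By the Cauchy–Schwarz inequality,
$$|T(d\chi_\epsilon\wedge\beta)|\le c_4\,\mu\big(U\cap\{0<|y|\le c_2\epsilon\}\big)^{1/2}\longrightarrow0 .$$
Since $T(d(\chi_\epsilon\beta))=0$, we get $T_C(d\beta)=0$. The smooth locus is connected, so $T_C=c[C]$ for a constant $c\ge0$. Then $T'=T-T_C$ is closed and positive. ∎
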